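\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathbf{g}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Th}{\Theta}
\newcommand{\We}{\mathcal{W}}
\newcommand{\Oa}{\mathcal{O}_{adm}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\GD}{\hat{G}}
\newcommand{\Gq}{\overline{G}}
\newcommand{\Spm}{\operatorname{Specm}}
\newcommand{\iB}[2]{(#1\mid #2)}
\newcommand{\kB}[2]{\langle #1,#2\rangle}
\newcommand{\Proof}{\noindent\textbf{Proof: }}
\newcommand{\Remark}{\noindent\textbf{Remark: }}
\newcommand{\Ende}{\hspace*{\fill}$\square$\par\medskip}
\newcommand{\Head}[1]{\par\medskip\noindent\textbf{#1:}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Def}[Theorem]{Definition}
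\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}

\begin{document}
\title{A short proof of Mokler's theorem on the monoid completion of a Kac-Moody group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
C.~Mokler determined the Tannaka monoid of the admissible modules in the category $\mathcal O$ of a symmetrizable Kac-Moody algebra, taken with their restricted duals. It is the Zariski closure of the Kac-Moody group, and it is generated by this group and by projections attached to the faces of the Tits cone.\\
We prove this by a direct computation with the Casimir operator. Every double coset contains an element which fixes some fundamental highest weight vectors, together with its adjoint, and annihilates the other fundamental modules. Such an element is necessarily one of the projections.\\
The same computation shows that the Lie algebra of the monoid is the Kac-Moody algebra.
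\end{abstract}

\section*{Introduction}

Let $\g$ be a symmetrizable Kac-Moody algebra over a field $\F$ of characteristic zero, and let $G$ be its minimal Kac-Moody group, \cite{PK}. The matrix coefficients of the modules $L(\La)$, $\La\in P^+$, span the algebra $\F[G]$ of strongly regular functions of V.~Kac and D.~Peterson, \cite{KP1}. Unless $\g$ is finite dimensional, this algebra has more $\F$-valued points than the elements of $G$. Kac and Peterson asked which points lie in the closures of finite products of root groups and the torus. P.~Slodowy conjectured an answer, and Peterson announced that these points form a monoid. The history is told in \cite{M1}, see also \cite{Sl}.

These questions were settled by C.~Mokler in \cite{M1}. He considered three monoids:
\begin{itemize}
\item The Tannaka monoid $M$ of the category $\Oa$ and its restricted duals.
\item The Zariski closure $\Gq$ of $G$ among the endomorphisms of the modules $L(\La)$ which have an adjoint.
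\item The monoid $\GD$ generated by $G$ and by a projection $e(R)$ for each face $R$ of the Tits cone.
\end{itemize}
His main theorem (\cite{M1}, Theorem 5.14, together with Theorem 4.5 and the double coset decomposition of Section 2) says that
\begin{equation}\label{main}
  M\;=\;\Gq\;=\;\GD\;=\;\dot{\bigcup_{\Th\text{ special}}}\,G\,e(R(\Th))\,G\;,
\end{equation}
and that $\overline{G_J}=\GD_J$ for every set $J$ of simple roots. His second main result (\cite{M1}, Theorem 6.6) is $Lie(M)=\g$.

The proof in \cite{M1} starts from the classification of the faces of the Tits cone and develops the structure of $\GD$ up to its Birkhoff decomposition. It sets up an infinite dimensional algebraic geometry, and computes the coordinate rings and closures of tori and unipotent groups. Following ideas of M.~Kashiwara \cite{Kas}, it then covers $\overline{G_J}$, up to one point, by open sets which split as products, and concludes by induction on $|J|$. The later papers \cite{M2}, \cite{M3}, \cite{M4} quote the theorem from \cite{M1}, and we know of no other proof.

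The proof given here needs none of these steps. For $m\in M$ let $\Th$ be the set of those $i$ for which $m$ annihilates $L(\La_i)$. We proceed as follows:
\begin{itemize}
\item After multiplying $m$ on both sides by elements of $G$, both $m$ and its adjoint fix the highest weight vector of $L(\La_i)$ for all $i\notin\Th$.
\item There is at most one such element for each $\Th$. Since $m$ commutes with the Casimir operator, it satisfies $my=ym$ or $my=0$ for enough root vectors $y$.
\item An exterior power shows that $\Th$ is special. Then $e(R(\Th))$ is such an element, so it equals $m$.
\end{itemize}
This gives (\ref{main}), including the decomposition of $\GD$. We use no result of \cite{M1}. What we quote are the basic facts on $\g$ and $G$ listed in Section 1.

Several ingredients have earlier sources. The first step rests on the description of the highest weight orbit by quadratic equations, due to B.~Kostant in finite type and to Peterson and Kac \cite{PK} in general. Mokler uses it too. We include a proof, by the method of \cite{PK}. The highest weight vector of weight $2\La_i-\al_i$ in the second step is a familiar tool. D.~Kazhdan and G.~Lusztig recover Chevalley generators from a tensor category with vectors of this kind, \cite{KL}, \cite{NT}, and it lies behind an identity of S.~Fomin and A.~Zelevinsky for generalized minors, \cite{FZ}. Our contraction of the Casimir operator is related to the computation of $\F[U^+]$ in \cite{KP1}. What we add is the uniqueness statement, Theorem \ref{unique}, and the reduction of (\ref{main}) to it.

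Section 2 defines the three monoids, and Section 3 contains the computations with the Casimir operator. In Section 4 we prove (\ref{main}), and deduce $\overline{G_J}=\GD_J$ and the answer to the question of Kac and Peterson. In Section 5 we prove $Lie(M)=\g$. We do not treat the finer structure theory in \cite{M1}, such as the Weyl monoid and the Bruhat decomposition of $\GD$.

\tableofcontents

\section{Preliminaries}

The field $\F$ is an arbitrary field of characteristic zero. The facts quoted from \cite{K} are stated there over $\mathbb C$ and hold over $\F$, compare \cite{MP}.

\Head{The Kac-Moody algebra}
Let $A=(a_{ij})_{i,j\in I}$, $I=\{1,\ldots,n\}$, be a symmetrizable generalized Cartan matrix, and set $r:=2n-\operatorname{rank}A$. Fix dual lattices $H$, $P$ with dual bases $h_1,\ldots,h_r$ and $\La_1,\ldots,\La_r$, and linearly independent $\al_1,\ldots,\al_n\in P$ with $\al_j(h_i)=a_{ij}$ for $i,j\in I$. Let $\g=\n^-\oplus\h\oplus\n^+$ be the Kac-Moody algebra with $\h=H\otimes\F$, generators $e_i$, $f_i$, roots $\Delta=\Delta^+\cup\Delta^-$, and Weyl group $\We$. The anti-involution $*$ of $\g$ fixes $\h$ and interchanges $e_i$ and $f_i$.

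A set $\Th\subseteq I$ is \emph{special} if the submatrix $A_\Th$ has no component of finite type. The empty set is special. We use:
\begin{itemize}
\item[(F1)] There is a nondegenerate invariant symmetric form on $\g$, which pairs $\g_\al$ with $\g_{-\al}$. With the induced form on $\h^*$ we have $\la([x,y])=\iB{x}{y}\iB{\la}{\al}$ for $x\in\g_\al$, $y\in\g_{-\al}$, $\la\in\h^*$. Moreover $\iB{\La_i}{\al_j}\neq0$ if and only if $i=j$. (\cite{K}, Chapter 2.)
\item[(F2)] For $\sigma\in\We$ the set $\Delta^+\cap\sigma\Delta^-$ is finite and consists of real roots. (This follows from \cite{K}, Lemma 3.7.)
\item[(F3)] Let $A_K$ be indecomposable. If it is of finite type, the $e_k$, $f_k$, $k\in K$, generate a finite dimensional simple Lie algebra $\g_K$. Otherwise there are positive integers $c_k$ with $\sum_{k\in K}c_ka_{kj}\leq0$ for all $j\in K$. (\cite{K}, Theorem 4.3 and Proposition 4.9.)
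\item[(F4)] Let $\overline C:=\{\mu\in P\otimes\R\mid\mu(h_i)\geq0,\ i\in I\}$. The Tits cone $X:=\We\overline C$ is a convex cone. For $\mu\in\overline C$ and $\sigma\in\We$, the difference $\mu-\sigma\mu$ is a nonnegative combination of simple roots. (\cite{K}, Proposition 3.12.)
\end{itemize}

\Head{The admissible modules}
The category $\Oa$ consists of the integrable modules of the category $\mathcal O$ whose weights lie in $P$. It is closed under submodules, finite direct sums and tensor products. From now on `module' means object of $\Oa$, and `form' on a module means a nondegenerate symmetric bilinear form with $\kB{xv}{w}=\kB{v}{x^*w}$ for $x\in\g$. Different weight spaces are orthogonal for any form.

Set $P^+:=P\cap\overline C$. For $\La\in P^+$ fix a highest weight vector $v_\La$ of the irreducible module $L(\La)$. There is a unique form on $L(\La)$ with $\kB{v_\La}{v_\La}=1$. We write $v_i:=v_{\La_i}$, and $v_0$ spans $L(0)$. For $i>n$ the modules $L(\pm\La_i)$ are one-dimensional. We use:
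\begin{itemize}
\item[(F5)] Every module is a direct sum of modules $L(\La)$, $\La\in P^+$, and the $\g$-endo\-mor\-phisms of $L(\La)$ are scalars. In particular a highest weight vector of weight $\La$ generates a copy of $L(\La)$. (\cite{K}, Theorem 10.7 and Lemma 9.3.)
\item[(F6)] The weights of $L(\La)$ form a $\We$-invariant subset of $X$. Two weights satisfy $\iB{\la}{\mu}=\iB{\La}{\La}$ only if $\la=\mu\in\We\La$. (\cite{K}, Propositions 11.3 a) and 11.4 a).)
\item[(F7)] For $\al\in\Delta\cup\{0\}$ choose dual bases $(x_{\al,k})$ of $\g_\al$ and $(y_{\al,k})$ of $\g_{-\al}$. On the tensor product of two modules the sum
\[ \Omega\;:=\;\sum_{\al\in\Delta\cup\{0\}}\sum_k x_{\al,k}\otimes y_{\al,k} \]
is finite on each vector and is a $\g$-endomorphism. (\cite{K}, Theorem 2.6. The operator $2\Omega$ is the Casimir operator of the product minus those of the factors.)
\end{itemize}

\Head{The Kac-Moody group}
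The group $G$ is generated by the root groups $U_\al=\exp\g_\al$, $\al$ real, and by the torus $T$, which normalizes each $U_\al$. The torus is generated by the elements $t_h(s)$, $h\in H$, $s\in\F^\times$, which act on vectors of weight $\la$ by $s^{\la(h)}$. The positive and the negative real root groups generate $U^+$ and $U^-$. The subgroup $N$ has $N/T=\We$ and permutes the weight spaces accordingly.

For $J\subseteq I$ let $G_J$ be generated by the $U_{\pm\al_j}$, $j\in J$. It contains $t_{h_j}(s)$ for $j\in J$, and representatives of the parabolic subgroup $\We_J$. We have $G=G_IT_{rest}$, where $T_{rest}$ is generated by the $t_{h_i}(s)$ with $i>n$. We use:
\begin{itemize}
\item[(F8)] $G$ and $\g$ act faithfully on $\bigoplus_{\La\in P^+}L(\La)$, and $G=U^-NU^+$. (\cite{PK}, \cite{KP2}, \cite{MP}.)
\end{itemize}
A subspace of a module which is stable under $U_\al$, or under $T$, is stable under $\g_\al$, respectively $\h$. Hence every $G$-orbit spans a submodule, and $G_Iv_\La$ spans $L(\La)$.

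\section{The monoids $M$, $\Gq$ and $\GD$}

Let $\A$ be the algebra of all families $\phi=(\phi_\La)_{\La\in P^+}$, where $\phi_\La$ is a linear endomorphism of $L(\La)$ which has an adjoint. (In \cite{M1} it is called \emph{gr-Adj}.) Taking adjoints gives an anti-involution $*$ of $\A$. We regard $G$ and $\g$ as subsets of $\A$. Then $*$ fixes the elements of $T$ and interchanges $U^+$ and $U^-$.

By (F5) an element $\phi\in\A$ acts on all modules in exactly one way that commutes with all $\g$-homomorphisms. In particular \emph{$\phi$ preserves all submodules and commutes with $\Omega$}.

A decomposition of a module $V$ into irreducibles gives a form on $V$, for which $\phi^*$ is adjoint to $\phi$. Any other form differs from this one by a $\g$-automorphism, so $\phi^*$ is adjoint to $\phi$ for every form. The functionals $\kB{v}{\cdot\,}$ make up the restricted dual of $V$. Thus $\A$ is the algebra of those natural endomorphisms of the forgetful functor whose transposes preserve the restricted duals.

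\begin{Def} The Tannaka monoid $M$ consists of the $m\in\A$ with $mv_0=v_0$ and $m(v\otimes w)=mv\otimes mw$ for all vectors $v$, $w$ of all modules.
\end{Def}

The functions $f_{vw}(\phi):=\kB{v}{\phi w}$, where $v,w\in L(\La)$, $\La\in P^+$, generate an algebra of functions on $\A$, which we call polynomial. It contains $f_{vw}$ for vectors $v$, $w$ of any module, because $w$ lies in a finite sum of irreducibles. It defines the Zariski topology of $\A$, and a bar denotes closure in this topology. Its restrictions to $M$ and $G$ are the coordinate ring $\F[M]$ and the algebra $\F[G]$ of strongly regular functions. Left and right multiplications in $\A$ are continuous, so the closure of a submonoid is a submonoid.

A face of $X$ is a subcone $R\ni0$ such that, for $\la,\mu\in X$, we have $\la+\mu\in R$ if and only if $\la,\mu\in R$. Let $e(R)\in\A$ be the selfadjoint projection which keeps the weight spaces with weight in $R$ and annihilates the others.

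\begin{Def} The monoid $\GD$ is generated by $G$ and the $e(R)$, where $R$ runs through all faces of $X$.
\end{Def}

Let $\Th$ be special. By (F3) we can fix $c_\Th=\sum_{k\in\Th}c_kh_k$, with positive integers $c_k$, such that $\al_j(c_\Th)\leq0$ for $j\in\Th$. For $j\notin\Th$ this inequality is automatic. By (F4), $c_\Th$ is nonnegative on $X$. Therefore
\[ R(\Th)\;:=\;\{\la\in X\mid\la(c_\Th)=0\} \]
is a face, and $e_\Th:=e(R(\Th))$ is the projection onto the kernel of $c_\Th$. Note that $e_\emptyset=1$. These are the faces $R(\Th)$ of \cite{M1}, in the description of E.~Looijenga \cite{Loo}. We will not need to know that all faces are conjugate to them.

\begin{Prop}\label{easy}\mbox{}\\
1) $M$ is a closed, $*$-invariant submonoid of $\A$. It contains $\GD$ and $\Gq$.\\
2) For $\Th$ special and $g,g'\in G$, the element $ge_\Th g'$ lies in the closure of the set $\{g\,t_{c_\Th}(s)\,g'\mid s\in\F^\times\}$.
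\end{Prop}
\Proof 1) Equip tensor products with the product forms. Then the monoid $M$ is defined by the polynomial equations
\begin{equation}\label{equations}
  f_{v_0v_0}=1\;,\qquad f_{v\otimes v',\,w\otimes w'}=f_{vw}\,f_{v'w'}\;.
\end{equation}
This system is $*$-invariant because $f_{vw}(\phi^*)=f_{wv}(\phi)$. Clearly $G\subseteq M$. The definition of a face gives $e(R)\in M$, since all weights lie in $X$.

2) The eigenvalues of $c_\Th$ are nonnegative integers. So for a polynomial function $f$, the expression $f(g\,t_{c_\Th}(s)\,g')$ is a polynomial in $s$ with constant term $f(ge_\Th g')$. If it vanishes on $\F^\times$, this term is zero.
\Ende

\section{Computations with the Casimir operator}

\subsection{The Kostant cone}

Let $\La\in P^+$. We identify $L(2\La)$ with the submodule of $L(\La)\otimes L(\La)$ generated by $v_\La\otimes v_\La$. The operator $\Omega$ acts on this vector, and hence on $L(2\La)$, by the scalar $\iB{\La}{\La}$.

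\begin{Prop}\label{two} Let $a,b\in L(\La)$ be nonzero vectors of weights $\la$, $\mu$.\\
1) If $a\otimes a\in L(2\La)$, then $\la\in\We\La$.\\
2) If $\la\neq\mu$ and $a\otimes b+b\otimes a\in L(2\La)$, then $b\in\g_{\mu-\la}\,a$.
\end{Prop}
\Remark For $\la=\La$, part 2) is the computation by which Mokler finds the tangent space of the Kostant cone, \cite{M1}, Theorem 6.2.\medskip

\Proof 1) The component of $\Omega(a\otimes a)$ in $L(\La)_\la\otimes L(\La)_\la$ is $\iB{\la}{\la}\,a\otimes a$. Hence $\iB{\la}{\la}=\iB{\La}{\La}$, and (F6) applies.

2) Take components in $L(\La)_\la\otimes L(\La)_\mu$. That of $\Omega(a\otimes b)$ is $\iB{\la}{\mu}\,a\otimes b$, and that of $\Omega(b\otimes a)$ lies in $\g_{\la-\mu}b\otimes\g_{\mu-\la}a$. Therefore
\[ \bigl(\iB{\La}{\La}-\iB{\la}{\mu}\bigr)\,a\otimes b\;\in\;\g_{\la-\mu}b\otimes\g_{\mu-\la}a\;. \]
The scalar is nonzero by (F6).
\Ende

\begin{Theorem}[Peterson and Kac]\label{cone} Let $v\in L(\La)$ satisfy $v\otimes v\in L(2\La)$ and $s:=\kB{v_\La}{v}\neq0$. Then $v\in s\,U^-v_\La$.
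\end{Theorem}
\Proof Order $P$ lexicographically with respect to a basis of $P\otimes\Q$ which contains the simple roots. This total order respects addition, and the positive roots are positive. Let $\la$ be the smallest weight occurring in $v$, with component $a$. The component of $v\otimes v$ of weight $2\la$ is $a\otimes a$, and it lies in $L(2\La)$. So $\la=\sigma\La$ for some $\sigma\in\We$.

Suppose $v\neq a$. Let $\la+\al$ be the second smallest weight in $v$, with component $b$. The component of $v\otimes v$ of weight $2\la+\al$ is $a\otimes b+b\otimes a$. So $b=xa$ for some $x\in\g_\al$, and $\al$ is a positive root. Since $\La+\sigma^{-1}\al$ is a weight of $L(\La)$, we have $\al\in\Delta^+\cap\sigma\Delta^-$. By (F2) the root $\al$ is real, and
\[ \exp(-x)\,v\;=\;a+(\text{components of weights greater than }\la+\al)\;. \]
The tensor square of this vector again lies in $L(2\La)$, so the step can be repeated. The roots $\al$ which occur increase strictly and belong to the finite set $\Delta^+\cap\sigma\Delta^-$. After finitely many steps we therefore arrive at $a$.

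Hence $v\in Ga\subseteq\F\,Gv_\La$. By (F8) we can write $v=uw$ with $u\in U^-$ and a weight vector $w$. Now $s=\kB{u^*v_\La}{w}=\kB{v_\La}{w}$ is nonzero, so $w=sv_\La$.
\Ende

\subsection{Two contraction formulas}

Let $i\in I$. For a module $V$ define the contraction
\[ p_i:\;L(\La_i)\otimes V\to V\;,\qquad a\otimes w\mapsto\kB{v_i}{a}\,w\;. \]
For $y\in\n^-$ set
\[ z_i(y)\;:=\;v_i\otimes yv_i-yv_i\otimes v_i\;\in\;L(\La_i)\otimes L(\La_i)\;. \]

\begin{Prop}\label{contract}\mbox{}\\
1) $z_i(f_i)$ is a highest weight vector of weight $2\La_i-\al_i$. For $j\neq i$ we have $f_j\,z_i(y)=z_i([f_j,y])$.\\
2) Let $\al\in\Delta^+$, $y\in\g_{-\al}$, and $w\in V$. Then
\begin{align}
  p_i\,z_i(y)&\;=\;yv_i\;,\label{first}\\
  p_i\,\Omega\,(yv_i\otimes w)&\;=\;\iB{\La_i}{\al}\,yw\;.\label{second}
\end{align}
\end{Prop}
\Proof Part 1) follows from $e_jf_iv_i=\delta_{ij}v_i$, and from $f_jv_i=0$ for $j\neq i$. Formula (\ref{first}) follows from $\kB{v_i}{yv_i}=0$. In (\ref{second}) only the terms of $\Omega$ belonging to the root $\al$ survive the contraction. By (F1) they give
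\[ \sum_k\kB{v_i}{[x_{\al,k},y]\,v_i}\,y_{\al,k}w\;=\;\iB{\La_i}{\al}\sum_k\iB{x_{\al,k}}{y}\,y_{\al,k}w\;=\;\iB{\La_i}{\al}\,yw\;. \]
\Ende

\section{The proof of $M=\Gq=\GD$ and its consequences}

\subsection{Normalized elements}

For $m\in M$ set $\Th(m):=\{i\in I\mid mL(\La_i)=0\}$. This set depends only on the double coset $GmG$. For $i>n$ we have $L(\La_i)\otimes L(-\La_i)\cong L(0)$, so $m$ acts on these two lines by mutually inverse scalars.

\begin{Def} Let $\Th\subseteq I$. An element $m\in M$ is $\Th$-normalized if
\[ mL(\La_i)=0\ \text{ for }i\in\Th\;,\qquad mv_i=m^*v_i=v_i\ \text{ for }i\in\{1,\ldots,r\}\setminus\Th\;. \]
\end{Def}

Let $m$ be $\Th$-normalized, and let $z$ be a highest weight vector of weight $\La$ in any module. Then
\begin{equation}\label{hw}
\begin{array}{ll}
  mz=z&\text{if }\La(h_j)=0\text{ for all }j\in\Th\;,\\[0.5ex]
  m\,U(\g)z=0&\text{otherwise}\;.
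\end{array}
\end{equation}
Indeed, $\La$ is a sum of weights $\La_i$, $i\in I$, and $\pm\La_i$, $i>n$. By (F5) we may take for $z$ the tensor product of the corresponding highest weight vectors, and then (\ref{hw}) is clear.

\begin{Prop}\label{exist} For every $m\in M$ the double coset $GmG$ contains a $\Th(m)$-normalized element.
\end{Prop}
\Proof Set $S:=\{1,\ldots,r\}\setminus\Th(m)$, which we may assume nonempty. For $i\in S$ the orbit $G_Iv_i$ spans $L(\La_i)$, so there are $g_i,g_i'\in G_I$ with $\kB{g_iv_i}{mg_i'v_i}\neq0$. Write all $g_i$, $g_i'$ as products of exponentials of real root vectors, and concatenate these words. This gives one family
\[ g(\tau)\;=\;\exp(\tau_1x_1)\cdots\exp(\tau_kx_k)\;,\qquad\tau\in\F^k\;, \]
which contains all of them. The functions $\kB{g(\tau)v_i}{m\,g(\tau')v_i}$, $i\in S$, are nonzero polynomials in $(\tau,\tau')$. At some point none of them vanishes. Replacing $m$ by $g(\tau)^*m\,g(\tau')$, we may assume $\kB{v_i}{mv_i}\neq0$ for all $i\in S$.

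Set $\La:=\sum_{i\in S}\La_i$, and identify $v_\La$ with $\bigotimes_{i\in S}v_i$. Then $s:=\kB{v_\La}{mv_\La}$ is nonzero, and $mv_\La\otimes mv_\La=m(v_\La\otimes v_\La)$ lies in $L(2\La)$. The same holds for $m^*$. By Theorem \ref{cone} there are $u_1,u_2\in U^-$ with
\[ mv_\La=s\,u_1v_\La\;,\qquad m^*v_\La=s\,u_2v_\La\;. \]
Replace $m$ by $u_1^{-1}m\,(u_2^*)^{-1}$. Since $u_1^*,u_2^*\in U^+$ fix $v_\La$, we now have
\[ \bigotimes_{i\in S}mv_i\;=\;s\bigotimes_{i\in S}v_i\;=\;\bigotimes_{i\in S}m^*v_i\;. \]
So each $v_i$, $i\in S$, is an eigenvector of $m$ and of $m^*$, with the same nonzero eigenvalue $s_i=\kB{v_i}{mv_i}$. Finally multiply $m$ by $\prod_{i\in S}t_{h_i}(s_i^{-1})$.
\Ende

\begin{Theorem}\label{unique} For each $\Th\subseteq I$ there is at most one $\Th$-normalized element.
\end{Theorem}
\Proof Let $m$ be $\Th$-normalized, and let $i\in I\setminus\Th$. Set $\epsilon_i:=1$ if $a_{ji}=0$ for all $j\in\Th$, and $\epsilon_i:=0$ otherwise. Let $Y_i$ be the set of nonzero brackets
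\[ y\;=\;[f_{j_1},[\ldots,[f_{j_k},f_i]\ldots]]\;,\qquad k\geq0\;,\quad j_1,\ldots,j_k\in\Th\;. \]
We show that on every module
\begin{equation}\label{commute}
  m\,y\;=\;\epsilon_i\,y\,m\qquad\text{for all }y\in Y_i\;.
\end{equation}

The weight of the highest weight vector $z_i(f_i)$ has the value $-a_{ji}$ on $h_j$, $j\in\Th$. If $\epsilon_i=1$, then $Y_i=\{f_i\}$, and $m$ fixes $z_i(f_i)$ by (\ref{hw}). If $\epsilon_i=0$, then $m$ annihilates $z_i(y)=f_{j_1}\cdots f_{j_k}z_i(f_i)$ by (\ref{hw}). In both cases $m\,z_i(y)=\epsilon_i\,z_i(y)$.

Because $m^*v_i=v_i$, the element $m$ commutes with the contraction $p_i$. So (\ref{first}) gives $myv_i=\epsilon_i\,yv_i$. Let $-\al$ be the root of $y$. Since $m$ also commutes with $\Omega$, formula (\ref{second}) gives, for every vector $w$,
\[ \iB{\La_i}{\al}\,myw\;=\;p_i\,\Omega\,(myv_i\otimes mw)\;=\;\epsilon_i\,\iB{\La_i}{\al}\,ymw\;. \]
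As $\iB{\La_i}{\al}=\iB{\La_i}{\al_i}\neq0$, this proves (\ref{commute}).

Now let $\La\in P^+$. If $\La(h_j)\neq0$ for some $j\in\Th$, then $m$ is zero on $L(\La)$. Otherwise $mv_\La=v_\La$, and $f_jv_\La=0$ for $j\in\Th$. Consider the span of the vectors
\[ y_1\cdots y_q\,v_\La\;,\qquad q\geq0\;,\quad y_1\in Y_{i_1},\,\ldots,\,y_q\in Y_{i_q}\;,\quad i_1,\ldots,i_q\in I\setminus\Th\;. \]
It is stable under $f_i$ for $i\notin\Th$, because $f_i\in Y_i$. It is stable under $f_j$ for $j\in\Th$, because $[f_j,Y_i]\subseteq Y_i\cup\{0\}$ and $f_jv_\La=0$. So it is all of $L(\La)$. By (\ref{commute}), $m$ multiplies the displayed vector by $\epsilon_{i_1}\cdots\epsilon_{i_q}$, a number which does not depend on $m$.
\Ende

\begin{Prop}\label{special} If a $\Th$-normalized element exists, then $\Th$ is special. If $\Th$ is special, then $e_\Th$ is $\Th$-normalized.
\end{Prop}
\Proof Let $m$ be $\Th$-normalized. Suppose that $K$ is a component of $\Th$ of finite type, and pick $k\in K$. The integrable highest weight $\g_K$-module $Z:=U(\g_K)v_k$ has finite dimension $d\geq1$, and it is $\h$-stable. Let $z$ span the line
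\[ {\textstyle\bigwedge^d}Z\;\subseteq\;L(\La_k)^{\otimes d}\;. \]
The simple Lie algebra $\g_K$ annihilates this line. The elements $e_i$, $i\in I\setminus K$, and $h_j$, $j\in\Th\setminus K$, annihilate $v_k$ and commute with all $f_l$, $l\in K$. Hence they annihilate $Z$, and also $z$. So $z$ is a highest weight vector for $\g$, whose weight vanishes on all $h_j$, $j\in\Th$. By (\ref{hw}) we get $mz=z$. But $m$ is zero on $L(\La_k)^{\otimes d}$, a contradiction.

Now let $\Th$ be special. For $i\notin\Th$ we have $\La_i(c_\Th)=0$, so $e_\Th=e_\Th^*$ fixes $v_i$. For $i\in\Th$ every weight $\la$ of $L(\La_i)$ satisfies $\la(c_\Th)\geq\La_i(c_\Th)>0$, so $e_\Th$ annihilates $L(\La_i)$.
\Ende

\subsection{The closure of $G$ and its unit group}

We can now prove Mokler's theorem.

\begin{Theorem}\label{Main} We have
\[ M\;=\;\Gq\;=\;\GD\;=\;\dot{\bigcup_{\Th\text{ special}}}\,G\,e_\Th\,G\;. \]
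\end{Theorem}
\Proof By Proposition \ref{easy} both $\Gq$ and $\GD$ contain the union and are contained in $M$. Let $m\in M$ and $\Th:=\Th(m)$. By Proposition \ref{exist} the double coset $GmG$ contains a $\Th$-normalized element. By Proposition \ref{special} and Theorem \ref{unique}, the set $\Th$ is special and this element is $e_\Th$. So $M$ is contained in the union. The union is disjoint because $\Th(e_\Th)=\Th$.
\Ende

\begin{Cor} $G$ is the unit group of $M$, and it is open and dense in $M$. Restriction is an isomorphism $\F[M]\to\F[G]$. Every element of $M$ is the product of a unit and an idempotent, in either order.
\end{Cor}
\Proof By the theorem $M\setminus G$ is the union of the closed sets $\{m\in M\mid mL(\La_i)=0\}$, $i\in I$, and these contain no unit. Density and the isomorphism follow from $M=\Gq$. Finally $ge_\Th g'=(gg')(g'^{-1}e_\Th g')=(ge_\Th g^{-1})(gg')$.
\Ende

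\subsection{The closures of the subgroups $G_J$ ($J\subseteq I$)}

The monoid $\GD_J$ of \cite{M1} is generated by $G_J$ and the projections $e(\sigma R(\Th))$, where $\sigma\in\We_J$ and $\Th\subseteq J$ is special. Such a projection is $G_J$-conjugate to $e_\Th$.

\begin{Theorem} For every $J\subseteq I$ we have
\[ \overline{G_J}\;=\;\GD_J\;=\;\dot{\bigcup_{\Th\subseteq J\text{ special}}}\,G_J\,e_\Th\,G_J\;. \]
\end{Theorem}
\Proof For special $\Th\subseteq J$ we have $t_{c_\Th}(s)\in G_J$. By Proposition \ref{easy} the monoid $\overline{G_J}$ contains $e_\Th$, and hence $\GD_J$. It remains to show that $\overline{G_J}$ is contained in the union. This is trivial for $J=\emptyset$.

a) Let $J=I$ and $m\in\overline{G_I}$. The torus normalizes $G_I$ and commutes with $e_\Th$. So Theorem \ref{Main} gives $m=ge_\Th g't$ with $g,g'\in G_I$ and $t\in T_{rest}$. All elements of $\overline{G_I}$ fix $v_i$ for $i>n$. Hence so does $t$, which means $t=1$.

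b) For arbitrary $J\neq\emptyset$ we apply a) to the matrix $A_J$, whose objects we mark by a tilde. Let $\tilde H$ be spanned by the $h_j$, $j\in J$, and by $|J|-\operatorname{rank}A_J$ further vectors $h_i$, chosen such that the $\al_j$, $j\in J$, are linearly independent on $\tilde H$. These are data for $A_J$ as in Section 1, and there is an obvious homomorphism $\tilde\g\to\g$.

Call the sum of the weight spaces of $L(\La)$ over one coset of $\sum_{j\in J}\Z\al_j$ a slice. Then $L(\La)$ is the orthogonal sum of its slices. The weights of a slice are bounded above within their coset and have distinct restrictions to $\tilde H$. So each slice belongs to the category $\Oa$ of $\tilde\g$. Letting $\tilde\A$ act on the slices gives a homomorphism of algebras
\[ \iota:\;\tilde\A\to\A\;,\qquad\text{with }\ \iota(\tilde G_J)=G_J\;,\quad\iota(\tilde e_\Th)=e_\Th\;. \]
Here we use the same element $c_\Th$ for both matrices.

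For each $\tilde\La\in\tilde P^+$ choose $\La\in P^+$ with the same values on the $h_j$, $j\in J$. The slice of $L(\La)$ through $v_\La$ is generated by $v_\La$, so it differs from $\tilde L(\tilde\La)$ only by a one-dimensional tensor factor. We identify the two, compatibly with the forms and with the $e_j$, $f_j$, $j\in J$. Restricting $\phi\in\A$ to these slices, and projecting orthogonally back onto them, gives a linear map $\rho:\A\to\tilde\A$. On $\tilde G_J$ we have $\rho\iota=id$.

Both maps pull polynomial functions back to polynomial functions. So the equation $\iota\rho(\phi)=\phi$, which holds on $G_J$, holds on $\overline{G_J}$. Also $\rho$ maps $\overline{G_J}$ into the closure of $\tilde G_J$. By a) we get
\[ \overline{G_J}\;=\;\iota\rho(\overline{G_J})\;\subseteq\;\iota\Bigl(\,\bigcup_{\Th\subseteq J\text{ special}}\tilde G_J\,\tilde e_\Th\,\tilde G_J\Bigr)\;=\;\bigcup_{\Th\subseteq J\text{ special}}G_J\,e_\Th\,G_J\;. \]
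\Ende

\subsection{The question of Kac and Peterson}

Let $\Spm\F[G]$ be the set of algebra homomorphisms $\F[G]\to\F$, with its Zariski topology. Evaluation embeds $\GD=\Gq$ into this set.

\begin{Cor} $\GD$ is the union of the closures in $\Spm\F[G]$ of the sets $Y=U_{\beta_1}\cdots U_{\beta_k}T$, where $k\geq1$ and $\beta_1,\ldots,\beta_k$ are real roots.
\end{Cor}
\Remark This is \cite{M1}, Theorem 5.19. We deduce it from $\Gq=\GD$ in the same way as Mokler.\medskip

\Proof The curve in Proposition \ref{easy} 2) lies in a single set $Y$, so $ge_\Th g'$ lies in the closure of $Y$.

Conversely let $\xi$ be in the closure of some $Y$, and let $w\in L(\La)$. The set $Yw$ lies in a finite sum of weight spaces, so $\xi(f_{vw})=0$ for $v$ in all other weight spaces. Hence there is a linear map $\phi_\La$ with $\xi(f_{vw})=\kB{v}{\phi_\La w}$ for all $v,w\in L(\La)$. The same argument for $Y^*v$ shows that $\phi_\La$ has an adjoint. We obtain $\phi\in\A$ with $f(\phi)=\xi(f|_G)$ for all polynomial functions $f$. Therefore $\phi\in\Gq$, and $\xi$ is the evaluation at $\phi$.
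\Ende

\section{The proof of $Lie(M)=\g$}

The Lie algebra $Lie(M)=Lie(\Gq)$ is the Zariski tangent space at $1$, with the commutator of $\A$ as its bracket. It consists of the $x\in\A$ for which there is a derivation $\delta:\F[M]\to\F$ at the point $1$ with $\delta(f_{vw}|_M)=\kB{v}{xw}$ for all vectors $v$, $w$ of any module. Applying $\delta$ to the equations (\ref{equations}) gives
\begin{equation}\label{leibniz}
  xv_0=0\;,\qquad x(v\otimes w)=xv\otimes w+v\otimes xw\;.
\end{equation}
The solutions $x\in\A$ of (\ref{leibniz}) form a $*$-invariant linear space which contains $\g$.

\begin{Theorem} We have $Lie(M)=\g$. Every $x\in\A$ which satisfies (\ref{leibniz}) belongs to $\g$.
\end{Theorem}
\Proof Let $x\in\g$. By forming direct sums and tensor products, every element of $\F[M]$ can be written as $f_{vw}|_M$. If this function is zero, then $v$ is orthogonal to the submodule spanned by $Gw$, so $\kB{v}{xw}=0$. Thus $\delta(f_{vw}|_M):=\kB{v}{xw}$ is a well defined linear map. It is a derivation by (\ref{leibniz}). Hence $\g\subseteq Lie(M)$.

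Now let $x\in\A$ satisfy (\ref{leibniz}). We subtract elements of $\g$ until $x$ is zero.

Set $\La:=\La_1+\cdots+\La_r$, and identify $v:=v_\La$ with $v_1\otimes\cdots\otimes v_r$. The vector $x(v\otimes v)=xv\otimes v+v\otimes xv$ lies in $L(2\La)$, and so do its weight components. By Proposition \ref{two} 2) there is $y_1\in\n^-$ with $xv\in y_1v+\F v$. In the same way $x^*v\in y_2v+\F v$ with $y_2\in\n^-$. After subtracting $y_1+y_2^*$ from $x$, the vector $v$ is an eigenvector of $x$ and $x^*$. By (\ref{leibniz}) so is each factor $v_i$, with the common eigenvalue $s_i=\kB{v_i}{xv_i}$. After subtracting $\sum_is_ih_i$ we have
\[ xv_i\;=\;x^*v_i\;=\;0\;,\qquad i=1,\ldots,r\;. \]

By (\ref{leibniz}), $x$ also annihilates $L(-\La_i)$ for $i>n$. Taking tensor products as in (\ref{hw}), we see that $x$ annihilates every highest weight vector. Let $i\in I$. Since $x^*v_i=0$, the element $x$ commutes with $p_i$. So (\ref{first}) gives $xf_iv_i=p_i\,x\,z_i(f_i)=0$, and then (\ref{second}) gives
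\[ \iB{\La_i}{\al_i}\,xf_iw\;=\;p_i\,\Omega\,(f_iv_i\otimes xw)\;=\;\iB{\La_i}{\al_i}\,f_ixw \]
for every vector $w$. Thus $x$ commutes with all $f_i$ and annihilates all highest weight vectors. Hence $x=0$.
\Ende

\begin{thebibliography}{KP2}
\bibitem[FZ]{FZ} S.~Fomin, A.~Zelevinsky, \emph{Double Bruhat cells and total positivity}, J. Amer. Math. Soc. 12 (1999), 335--380.
\bibitem[K]{K} V.~G.~Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.
\bibitem[KP1]{KP1} V.~G.~Kac, D.~H.~Peterson, \emph{Regular functions on certain infinite-dimensional groups}, in: Arithmetic and Geometry II, Progr. Math. 36, Birkh\"auser, 1983, 141--166.
\bibitem[KP2]{KP2} V.~G.~Kac, D.~H.~Peterson, \emph{Defining relations of certain infinite dimensional groups}, Ast\'erisque, hors s\'erie (1985), 165--208.
\bibitem[Kas]{Kas} M.~Kashiwara, \emph{The flag manifold of Kac-Moody Lie algebra}, in: Algebraic Analysis, Geometry, and Number Theory, Johns Hopkins University Press, 1989, 161--190.
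\bibitem[KL]{KL} D.~Kazhdan, G.~Lusztig, \emph{Tensor structures arising from affine Lie algebras IV}, J. Amer. Math. Soc. 7 (1994), 383--453.
\bibitem[Loo]{Loo} E.~Looijenga, \emph{Invariant theory for generalized root systems}, Invent. Math. 61 (1980), 1--32.
\bibitem[M1]{M1} C.~Mokler, \emph{An analogue of a reductive algebraic monoid whose unit group is a Kac-Moody group}, Mem. Amer. Math. Soc. 174 (2005), no.~823. Theorem numbers refer to arXiv:math/0204246.
\bibitem[M2]{M2} C.~Mokler, \emph{The $\F$-valued points of the algebra of strongly regular functions of a Kac-Moody group}, arXiv:math/0205067.
\bibitem[M3]{M3} C.~Mokler, \emph{Integrating infinite-dimensional Lie algebras by a Tannaka reconstruction (Part II)}, arXiv:math/0409071.
\bibitem[M4]{M4} C.~Mokler, \emph{An algebraic geometric model of an action of the face monoid associated to a Kac-Moody group on its building}, arXiv:0906.5059.
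\bibitem[MP]{MP} R.~V.~Moody, A.~Pianzola, \emph{Lie algebras with triangular decompositions}, Wiley, 1995.
\bibitem[NT]{NT} S.~Neshveyev, L.~Tuset, \emph{Notes on the Kazhdan-Lusztig theorem on equivalence of the Drinfeld category and the category of $U_q(\g)$-modules}, arXiv:0711.4302.
\bibitem[PK]{PK} D.~H.~Peterson, V.~G.~Kac, \emph{Infinite flag varieties and conjugacy theorems}, Proc. Nat. Acad. Sci. USA 80 (1983), 1778--1782.
\bibitem[Sl]{Sl} P.~Slodowy, \emph{On the algebraic geometry of Kac-Moody groups}, RIMS K\^oky\^uroku 1086 (1999).
\end{thebibliography}
\end{document}
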